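\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Treg}{\mathbb{T}^{N}_{\rm reg}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of the Absolute Continuity of the Torus Measure\\
for Vector-Valued Jack Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonsymmetric Jack polynomials with values in an irreducible module $\tau$ of the
symmetric group are orthogonal for a positive matrix measure on the $N$-torus,
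provided the parameter satisfies $|\kappa|<1/h_{\tau}$, where $h_{\tau}$ is the
largest hook-length. Dunkl [\textit{SIGMA} \textbf{13} (2017), 040, 41~pages]
proved that this measure is absolutely continuous, expressed its density through a
system of Knizhnik--Zamolodchikov type, and found a commutation relation satisfied
by the density at the mirrors $x_{i}=x_{j}$. We give a short proof of the whole
theorem. One sequence of test polynomials, together with the eigenvalues of the
Jucys--Murphy elements, shows that the mirrors carry no mass. The same eigenvalue
bound gives integrability of the weight function for
$-1/\tau_{1}<\kappa<1/\ell(\tau)$, as Dunkl conjectured.

\medskip\noindent
\textit{Key words:} nonsymmetric Jack polynomials; matrix measures; Dunkl operators;
Jucys--Murphy elements

\noindent
\textit{Mathematics Subject Classification:} 33C52; 20C30; 35F35; 42B05
\end{abstract}

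\tableofcontents

\section{Introduction}

Among the inner products for which the Jack polynomials with parameter $\kappa$ are
orthogonal there is an integral over the torus. Its weight function is
$\prod_{i<j}|x_{i}-x_{j}|^{2\kappa}$, and we write the torus and its Haar measure as
\begin{gather*}
\T^{N}:=\big\{x=\big(e^{\ii\theta_{1}},\ldots,e^{\ii\theta_{N}}\big)\colon
\theta\in\mathbb{R}^{N}\big\},\qquad
\dd m:=(2\pi)^{-N}\dd\theta_{1}\cdots\dd\theta_{N}.
\end{gather*}
See Beerends and Opdam \cite{BO} for the symmetric polynomials and Opdam \cite{Op}
for the nonsymmetric ones.

Griffeth \cite{Gr} introduced Jack polynomials with values in an irreducible module
of a complex reflection group $G(n,p,N)$, and Dunkl and Luque \cite{DL} developed
the case of the symmetric group, where the module is labeled by a partition $\tau$
of $N$. Let $h_{\tau}$ be the largest hook-length of $\tau$. For
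$-1/h_{\tau}<\kappa<1/h_{\tau}$ Dunkl \cite{D16} obtained a positive matrix-valued
orthogonality measure $\mu$ on $\T^{N}$ from Bochner's theorem. That construction
leaves open whether $\mu$ has mass on the mirrors $\{x_{i}=x_{j}\}$. The question
was settled in \cite[Theorem~9.2]{D17}: there is a unique Hermitian matrix $H$ with
\begin{gather*}
\dd\mu=L(x)^{\ast}HL(x)\,\dd m(x),
\end{gather*}
where $L$ is a normalized solution of a system of Knizhnik--Zamolodchikov type.
Moreover, when the density is rewritten as $L_{1}^{\ast}H_{1}L_{1}$, with $L_{1}$
the solution adapted to the mirror $x_{N-1}=x_{N}$, the matrix $H_{1}$ commutes with
$\tau(N-1,N)$. The result is applied to the Calogero--Sutherland model in
\cite{D17b}. Later Shelley-Abrahamson \cite{SA} constructed weight functions for the
related Gaussian forms of all finite Coxeter groups, as tempered distributions
depending holomorphically on the parameter.

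The only earlier proof of the torus theorem known to us is the one in \cite{D17}.
It first excludes mass at points where just two coordinates coincide, and deduces
the commutation relation. To reach the other points of the mirrors it uses global
bounds on $L$, double power series and a principal-value integration by parts, which
give the theorem for $|\kappa|<1/(2(N^{2}-N+2))$. An analytic continuation in
$\kappa$ of the solution of a matrix equation then gives the full interval.

We prove the same theorem by treating a whole mirror at once, for fixed $\kappa$.
The Dunkl operator $\mathcal{D}_{1}$ annihilates constants and
$x_{1}\mathcal{D}_{1}$ is self-adjoint, so every function
$x_{1}\mathcal{D}_{1}g$ has integral zero. We choose a sequence of test polynomials
for which the integrands converge boundedly to a matrix function that is zero off
the mirror $\{x_{1}=x_{2}\}$ and positive-definite at each of its points, however
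many coordinates coincide there. Since $\mu$ is positive, the mirror is a null set.
The bounds near multiple coincidences, the restriction to small $\kappa$ and the
analytic continuation are then unnecessary.

From \cite{D16} we take only the existence of $\mu$, which is also the starting
point of \cite{D17}. No result of \cite{D17} is assumed, but several ideas come from
these two papers. Our basic identity \eqref{zero} is a form of the recurrence for
Fourier coefficients in \cite[Section~5]{D16}, and Proposition~\ref{regular}
reproves a result of \cite[Section~6]{D16}. At points where only two coordinates
coincide our limit matrix is $I+2\kappa\tau(1,2)$, which occurs in
\cite[Section~8.1]{D17}. Deriving the commutation relation from a weak continuity of
the density is the plan of \cite[Sections~5.1 and~8.2]{D17}. The test polynomials
are modeled on Wiener's method of detecting atoms by averaging Fourier coefficients
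(see \cite[Chapter~I, Section~7]{Ka}).

The sections are arranged as follows:
\begin{itemize}\itemsep=0pt
\item Section~\ref{mods}: notation, an eigenvalue bound, and the two identities for
$\mu$ on which the proof rests.
\item Section~\ref{system}: the differential system and its solutions $L$ and
$L_{1}$.
\item Section~\ref{singular}: the proof that the mirrors have measure zero.
\item Section~\ref{weight}: the density, its boundary values, and the main result,
Theorem~\ref{main}.
\item Section~\ref{integr}: a proof of the integrability conjectured at the end of
\cite{D17}; this is not needed for the main result.
\end{itemize}

\section{Modules and Hermitian forms}\label{mods}

The symmetric group $\mathcal{S}_{N}$ acts on $\T^{N}$ by $(xw)_{i}=x_{w(i)}$, and
$(i,j)$ denotes a transposition. Let $\tau$ be a partition of $N$ with largest part
$\tau_{1}$ and with $\ell(\tau)$ parts, so that $h_{\tau}=\tau_{1}+\ell(\tau)-1$. As
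in \cite{D17} we assume $\tau_{1},\ell(\tau)\geq2$. The letter $\tau$ also denotes
the corresponding irreducible unitary representation on a space $V_{\tau}$. Matrices
are taken in an orthonormal basis of $V_{\tau}$; thus $\tau(i,j):=\tau((i,j))$ is a
Hermitian involution. We write $\|\cdot\|$ for the operator norm, and $M\geq M'$
when $M-M'$ is positive-semidefinite.

The sum of all transpositions is central, so $\sum_{i<j}\tau(i,j)=N\gamma I$ for a
real number $\gamma$. The eigenvalues of a \textit{Jucys--Murphy element}
$\sum_{k>r}\tau(r,k)$ are contents (column index minus row index) of boxes in the
diagram of $\tau$, see \cite{Mu}. In particular they lie in the interval
$[1-\ell(\tau),\tau_{1}-1]$. For real $\kappa$ put
\begin{gather*}
c_{\kappa}:=\min\{1+\kappa\tau_{1},\,1-\kappa\ell(\tau)\}.
\end{gather*}
Then $c_{\kappa}>0$ exactly when $-1/\tau_{1}<\kappa<1/\ell(\tau)$. This condition
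holds if $|\kappa|\leq1/h_{\tau}$, and it implies $|\kappa|<\frac12$.

\begin{Lemma}\label{JM}
Suppose $J\subset\{1,\ldots,N\}$ and $i$, $j$ are distinct elements of $J$. Then
\begin{gather*}
M_{ij}^{J}:=I+\kappa\tau(i,j)+\kappa\sum_{k\in J\setminus\{i\}}\tau(i,k)
\geq c_{\kappa}I.
\end{gather*}
\end{Lemma}

\begin{proof}
A permutation taking $J$ to $\{r,\ldots,N\}$ and $i$ to $r$ conjugates the sum over
$k$ to a Jucys--Murphy element. Since $-I\leq\tau(i,j)\leq I$, we have
$M_{ij}^{J}=I+\kappa X$ with $-\ell(\tau)I\leq X\leq\tau_{1}I$.
\end{proof}

\subsection{The orthogonality measure}

The group acts on $V_{\tau}$-valued functions by $wf(x)=\tau(w)f(xw)$. With
$\partial_{i}:=\partial/\partial x_{i}$ the \textit{Dunkl operators} are
\begin{gather*}
\mathcal{D}_{i}f(x):=\partial_{i}f(x)+\kappa\sum_{j\neq i}\tau(i,j)
\frac{f(x)-f(x(i,j))}{x_{i}-x_{j}},\qquad1\leq i\leq N.
\end{gather*}
For smooth functions on the torus $x_{i}\partial_{i}$ means
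$-\ii\,\partial/\partial\theta_{i}$, and the quotients are extended to the mirrors by
continuity. The nonsymmetric Jack polynomials are the joint eigenfunctions of the
operators $x_{i}\mathcal{D}_{i}+1+\kappa\sum_{j>i}(i,j)$. We shall need only the
following properties of their orthogonality measure. By a \textit{positive matrix
measure} we mean a matrix $\mu$ of finite complex Borel measures with $\mu(F)\geq0$
for each Borel set $F$.

\begin{Theorem}[Dunkl {\cite[Sections~3 and~4]{D16}}]\label{exist}
Suppose $-1/h_{\tau}<\kappa<1/h_{\tau}$. There is a positive matrix measure $\mu$ on
$\T^{N}$ with $\mu(\T^{N})=I$ such that the form
$\langle f,g\rangle:=\int f^{\ast}\,\dd\mu\,g$ satisfies
\begin{gather}\label{form}
\langle wf,wg\rangle=\langle f,g\rangle,\qquad
\langle x_{i}\mathcal{D}_{i}f,g\rangle=\langle f,x_{i}\mathcal{D}_{i}g\rangle
\end{gather}
for all $V_{\tau}$-valued polynomials $f$, $g$, all $w\in\mathcal{S}_{N}$ and
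$1\leq i\leq N$.
\end{Theorem}

Until the end of Section~\ref{weight} we fix such $\kappa$ and $\mu$. Integrals are
over $\T^{N}$ unless another domain is shown. Multiplication by
$e_{N}:=x_{1}\cdots x_{N}$ preserves the form and commutes with $\mathcal{S}_{N}$,
and $x_{i}\mathcal{D}_{i}(e_{N}f)=e_{N}(x_{i}\mathcal{D}_{i}+1)f$. Hence
\eqref{form} holds for Laurent polynomials. It extends to smooth functions by
Fourier expansion, because the supremum norm of $x_{i}\mathcal{D}_{i}(x^{\alpha}v)$
is $O(|\alpha|)$ for $\alpha\in\mathbb{Z}^{N}$ and fixed $v\in V_{\tau}$.

For a scalar function $\phi\in C^{\infty}(\T^{N})$ define the matrix function
\begin{gather*}
E_{i}\phi(x):=x_{i}\partial_{i}\phi(x)I+\kappa\sum_{j\neq i}
x_{i}\frac{\phi(x)-\phi(x(i,j))}{x_{i}-x_{j}}\tau(i,j),
\end{gather*}
so that $x_{i}\mathcal{D}_{i}(\phi v)=(E_{i}\phi)v$. In \eqref{form} take $g=\phi v$
and let $f$ be constant. Then $\mathcal{D}_{i}f=0$, and we obtain
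\begin{gather}
\int\phi(x)\,\dd\mu(x)=\tau(w)^{-1}\int\phi(xw)\,\dd\mu(x)\,\tau(w),\label{inv}\\
\int\dd\mu(x)\,E_{i}\phi(x)=0.\label{zero}
\end{gather}

\section{The differential system}\label{system}

Let $\Treg$ be the set of points of $\T^{N}$ with distinct coordinates. The system
studied in \cite{D17} is
\begin{gather*}
\partial_{i}L=\kappa L\bigg\{\sum_{j\neq i}\frac{\tau(i,j)}{x_{i}-x_{j}}
-\frac{\gamma}{x_{i}}I\bigg\},\qquad1\leq i\leq N.
\end{gather*}
Apart from the scalar term this is the Knizhnik--Zamolodchikov system (see
\cite{FV}). Its Frobenius integrability is the classical consequence of the
relations $[\tau(i,j),\tau(k,l)]=0$ and $[\tau(i,j),\tau(i,k)+\tau(j,k)]=0$ for
distinct indices. On $\Treg$ it reads
\begin{gather}
\frac{\partial L}{\partial\theta_{i}}=LA_{i},\qquad
A_{i}:=\sum_{j\neq i}a_{ij}-\ii\kappa\gamma I,\label{Lsys}\\
a_{ij}:=\frac{\ii\kappa x_{i}}{x_{i}-x_{j}}\tau(i,j)
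=\frac{\kappa}{2}\Big(\cot\frac{\theta_{i}-\theta_{j}}{2}+\ii\Big)\tau(i,j),
\qquad a_{ij}^{\ast}=\frac{\ii\kappa x_{j}}{x_{i}-x_{j}}\tau(i,j).\nonumber
\end{gather}

The convex set $\widetilde{\mathcal{C}}:=\{\theta\in\mathbb{R}^{N}\colon
\theta_{1}<\cdots<\theta_{N}<\theta_{1}+2\pi\}$ covers a connected component
$\mathcal{C}_{0}$ of $\Treg$. This component contains
$x_{0}:=(1,\omega,\ldots,\omega^{N-1})$, where $\omega:=e^{2\pi\ii/N}$. An
invertible initial value determines an analytic, everywhere invertible solution of
\eqref{Lsys} on $\widetilde{\mathcal{C}}$. Since $\sum_{i}A_{i}=0$, the solution is
constant in the direction $(1,\ldots,1)$ and so is a function on $\mathcal{C}_{0}$.
The components of $\Treg$ are the sets $\mathcal{C}_{0}w$ with $w(1)=1$, each
occurring once.

\begin{Definition}\label{defL}
On $\mathcal{C}_{0}$ let $L$ be the solution of \eqref{Lsys} with $L(x_{0})=I$.
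Extend it to $\Treg$ by $L(xw):=L(x)\tau(w)$ for $x\in\mathcal{C}_{0}$ and $w(1)=1$.
\end{Definition}

\subsection{Solutions near a face}

Put $\sigma:=\tau(N-1,N)$ and introduce coordinates $(y,t)$ by
\begin{gather*}
\theta_{N-1}=s-t,\qquad\theta_{N}=s+t,\qquad y=(\theta_{1},\ldots,\theta_{N-2},s).
\end{gather*}
The transposition $(N-1,N)$ acts by $t\mapsto-t$. The point $x_{0}$ has coordinates
$(y_{0},\pi/N)$, where $y_{0}:=\frac{\pi}{N}(0,2,\ldots,2N-6,2N-3)$. The segment
$(y_{0},t)$, $0<t\leq\pi/N$, lies in $\mathcal{C}_{0}$, and at $(y_{0},0)$ the only
coincidence is $x_{N-1}=x_{N}$. We have
$\partial_{t}=\partial/\partial\theta_{N}-\partial/\partial\theta_{N-1}$ and
\begin{gather}\label{normal}
A_{N}-A_{N-1}=\kappa\sigma\cot t+B,\qquad
B:=\sum_{j\leq N-2}(a_{N,j}-a_{N-1,j}),
\end{gather}
with $B$ analytic near $(y_{0},0)$.

Along the segment \eqref{Lsys} is thus an ordinary differential equation whose
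coefficient has at most a simple pole at $t=0$, with residue $\kappa\sigma$. The
eigenvalues $\pm\kappa$ of the residue do not differ by a nonzero integer. By the
Frobenius method \cite[Chapter~4, Theorem~4.1]{CL} there is a solution
$t^{\kappa\sigma}P(t)$ with $P$ analytic at $0$ and $P(0)=I$. It is a constant matrix
times $L(y_{0},t)$, so solutions of the following kind exist.

\begin{Definition}\label{defL1}
Let $L_{1}$ be any solution of \eqref{Lsys} on $\mathcal{C}_{0}$ such that
\begin{gather}\label{L1}
L_{1}(y_{0},t)=C\,t^{\kappa\sigma}(I+O(t)),\qquad t\to0_{+},
\end{gather}
for an invertible constant matrix $C$ commuting with $\sigma$. Then $L_{1}(x_{0})$ is
invertible and $L_{1}=L_{1}(x_{0})L$.
\end{Definition}

\begin{Remark}
The solution called $L_{1}$ in \cite[equation~(5.1)]{D17} is of this kind. It is
defined as a convergent series
$e_{N}^{-\gamma\kappa}z^{\kappa\sigma}\sum_{n\geq0}\alpha_{n}z^{n}$, where
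$x_{N-1}=u-z$, $x_{N}=u+z$, the $\alpha_{n}$ are analytic in
$x_{1},\ldots,x_{N-2},u$, and $\alpha_{0}=I$ at the point $(y_{0},0)$. On our segment
$e_{N}$ is constant, $u=\omega^{-3/2}\cos t$ and $z=\ii\omega^{-3/2}\sin t$. This
gives \eqref{L1} with $C$ a scalar multiple of $(\ii\omega^{-3/2})^{\kappa\sigma}$.
\end{Remark}

\section{The measure of the singular set}\label{singular}

This section contains the main step. It does not involve the differential system.

\begin{Theorem}\label{null}
The restriction of $\mu$ to $\T^{N}\setminus\Treg$ is zero.
\end{Theorem}

\begin{proof}
By \eqref{inv} it is enough to consider the mirror $\{x_{1}=x_{2}\}$. This is the
disjoint union of the Borel sets
\begin{gather*}
F_{J}:=\big\{x\in\T^{N}\colon x_{k}=x_{1}\text{ if and only if }k\in J\big\},
\qquad\{1,2\}\subset J\subset\{1,\ldots,N\}.
\end{gather*}
For $n\geq1$ define the polynomials
\begin{gather*}
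p_{n}(z):=\frac{1}{n}\sum_{k=1}^{n}\frac{z^{k}}{k},\qquad
q_{n}(z,z'):=\frac{p_{n}(z)-p_{n}(z')}{z-z'}.
\end{gather*}
Let $|z|=|z'|=1$. Since $(z^{k}-z'^{k})/(z-z')$ is a sum of $k$ monomials,
$|q_{n}(z,z')|\leq1$. If $z\neq z'$ then $q_{n}(z,z')\to0$, because
$|p_{n}|\leq(1+\log n)/n$ on the circle. Also
$q_{n}(z,z)=\frac{1}{n}\sum_{k=0}^{n-1}z^{k}$. Therefore
\begin{gather}\label{qlim}
\lim_{n\to\infty}q_{n}(z,z')=
\begin{cases}1,&z=z'=1,\\0,&\text{otherwise.}\end{cases}
\end{gather}

Put $z_{k}:=x_{k}/x_{2}$ and $\phi_{n}(x):=p_{n}(z_{1})$. The transposition $(1,2)$
replaces $z_{1}$ by $z_{1}^{-1}$, and for $k\geq3$ the transposition $(1,k)$ replaces
$z_{1}$ by $z_{k}$. This gives an identity of Laurent polynomials,
\begin{gather*}
E_{1}\phi_{n}=z_{1}q_{n}(z_{1},z_{1})I
+\kappa(1+z_{1})q_{n}\big(z_{1},z_{1}^{-1}\big)\tau(1,2)
+\kappa z_{1}\sum_{k=3}^{N}q_{n}(z_{1},z_{k})\tau(1,k).
\end{gather*}
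These functions are uniformly bounded on $\T^{N}$. By \eqref{qlim} they tend to zero
where $x_{1}\neq x_{2}$, and on $F_{J}$ they tend to
\begin{gather*}
I+2\kappa\tau(1,2)+\kappa\sum_{k\in J,\,k\geq3}\tau(1,k)=M_{12}^{J}.
\end{gather*}
Apply dominated convergence to \eqref{zero} and take the trace. Since
$\mu(F_{J})\geq0$, Lemma~\ref{JM} yields
\begin{gather*}
0=\sum_{J}\tr\big(\mu(F_{J})M_{12}^{J}\big)
\geq c_{\kappa}\sum_{J}\tr\mu(F_{J})=c_{\kappa}\tr\mu(\{x_{1}=x_{2}\}).
\end{gather*}
As $c_{\kappa}>0$, the positive measure $\tr\mu$ vanishes on the mirror. A
positive-semidefinite matrix of trace zero is zero, so $\mu$ vanishes on every Borel
subset of the mirror.
\end{proof}

\section{The weight function}\label{weight}

It remains to identify $\mu$ on $\Treg$ and to examine it near one face. Both steps
use the following formula for integration by parts.

\begin{Lemma}\label{parts}
Fix $i$ and a set $S\subset\{1,\ldots,N\}\setminus\{i\}$. Suppose
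$\phi\in C^{\infty}(\T^{N})$ vanishes near $\{x_{i}=x_{j}\}$ for each $j\in S$, and
$\phi(x(i,j))=\phi(x)$ for each of the remaining $j\neq i$. Then
\begin{gather*}
\int\frac{\partial\phi}{\partial\theta_{i}}\,\dd\mu
+\sum_{j\in S}\int\phi\,\big\{\dd\mu\,a_{ij}+a_{ij}^{\ast}\,\dd\mu\big\}=0.
\end{gather*}
\end{Lemma}

\begin{proof}
Multiply \eqref{zero} by $\ii$. The divided differences with $j\notin S$ are zero.
For $j\in S$ the function $\psi:=\ii\kappa x_{j}\phi/(x_{i}-x_{j})$ is smooth, and
the term with index $j$ is
\begin{gather*}
\int\phi\,\dd\mu\,a_{ij}+\int\psi(x(i,j))\,\dd\mu(x)\,\tau(i,j).
\end{gather*}
By \eqref{inv} the second summand equals
$\tau(i,j)\int\psi\,\dd\mu=\int\phi\,a_{ij}^{\ast}\,\dd\mu$.
\end{proof}

\begin{Proposition}\label{regular}
There is a constant matrix $H\geq0$ such that $\dd\mu=K\,\dd m$ on $\Treg$, where
$K:=L^{\ast}HL$. For $x\in\Treg$ and $w\in\mathcal{S}_{N}$
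\begin{gather}\label{Ksys}
\frac{\partial K}{\partial\theta_{i}}=KA_{i}+A_{i}^{\ast}K,\qquad
K(xw)=\tau(w)^{-1}K(x)\tau(w).
\end{gather}
\end{Proposition}

\begin{proof}
Use Lemma~\ref{parts} with $\phi\in C_{c}^{\infty}(\Treg)$ and $S$ the set of all
$j\neq i$. It says that $\partial\mu/\partial\theta_{i}=\mu A_{i}+A_{i}^{\ast}\mu$ as
distributions on $\Treg$ (the terms containing $\gamma$ cancel). Since
$\partial L^{-1}/\partial\theta_{i}=-A_{i}L^{-1}$ on $\mathcal{C}_{0}$, all first
derivatives of the distribution $(L^{\ast})^{-1}\mu L^{-1}$ vanish on this connected
set. Thus it equals $H\,\dd m$ for a constant matrix $H$, and $H\geq0$ because $\mu$
is positive.

By \eqref{inv} the measure has a continuous density on each $\mathcal{C}_{0}w$, and
this density obeys the second relation in \eqref{Ksys}. By Definition~\ref{defL} it
is $L^{\ast}HL$ on every component. The first relation is the equation already found
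for $\mu$.
\end{proof}

\subsection{Boundary values}

\begin{Proposition}\label{jump}
The function $Q:=K-\sigma K\sigma$ satisfies $Q(y_{0},t)\to0$ as $t\to0_{+}$.
\end{Proposition}

\begin{proof}
Choose a small coordinate box $U=Y\times(-\delta,\delta)$ about $(y_{0},0)$ whose
closure meets no mirror other than $\{t=0\}$. Put $R:=KB+B^{\ast}K$. By
\eqref{normal} and \eqref{Ksys}, for $t\neq0$ we have
\begin{gather}\label{dK}
\partial_{t}K=\kappa(\sigma K+K\sigma)\cot t+R,\qquad
\partial_{t}Q=R-\sigma R\sigma,\qquad Q(y,-t)=-Q(y,t).
\end{gather}
The singular term is absent from the second equation because $\sigma K+K\sigma$
commutes with $\sigma$. For $0<t\leq\delta$ the first equation gives
$\|\partial_{t}K\|\leq(2|\kappa|/t+2\sup_{U}\|B\|)\|K\|$. Gronwall's inequality,
started at $t=\delta$, shows that $K$ and hence $R$ are $O(t^{-2|\kappa|})$,
uniformly in $y\in Y$. As $2|\kappa|<1$, the second equation shows that $Q(y,t)$
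converges uniformly, as $t\to0_{+}$, to a continuous function $Q_{0}(y)$.

Let $\phi\in C_{c}^{\infty}(U)$ be even in $t$. Apply Lemma~\ref{parts} with
$S=\{1,\ldots,N-2\}$ for $i=N$ and for $i=N-1$, and subtract. By Theorem~\ref{null}
we have $\dd\mu=K\,\dd m$ on all of $U$, so the result is
\begin{gather*}
\int_{U}\{(\partial_{t}\phi)K+\phi R\}\,\dd y\,\dd t=0.
\end{gather*}
Subtract from this equation its conjugate by $\sigma$, and use \eqref{dK}:
\begin{gather*}
0=\int_{U\setminus\{t=0\}}\partial_{t}(\phi Q)\,\dd y\,\dd t
=-2\int_{Y}\phi(y,0)Q_{0}(y)\,\dd y.
\end{gather*}
Here $\phi(\cdot,0)$ can be any element of $C_{c}^{\infty}(Y)$, so $Q_{0}=0$.
\end{proof}

We can now prove \cite[Theorem~9.2]{D17}. Let $w_{0}$ be the cycle $(1,2,\ldots,N)$.

\begin{Theorem}\label{main}
Suppose $-1/h_{\tau}<\kappa<1/h_{\tau}$. Then $\dd\mu=L^{\ast}HL\,\dd m$ on $\T^{N}$
for exactly one Hermitian matrix $H$. In particular $\mu$ is absolutely continuous,
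with a density which is analytic on each component of $\Treg$. The matrix $H$ is
positive-semidefinite and commutes with $\tau(w_{0})$, and
\begin{gather*}
H_{1}:=(L_{1}(x_{0})^{\ast})^{-1}HL_{1}(x_{0})^{-1}
\end{gather*}
commutes with $\sigma$.
\end{Theorem}

\begin{proof}
Theorem~\ref{null} and Proposition~\ref{regular} give the formula for $\dd\mu$, with
$H\geq0$. The matrix $H$ is unique because it is the value at $x_{0}$ of the
continuous density. From $x_{0}w_{0}=\omega x_{0}$ and $L(\omega x_{0})=I$ we get
$H=K(x_{0}w_{0})=\tau(w_{0})^{-1}H\tau(w_{0})$.

On $\mathcal{C}_{0}$ we have $K=L_{1}^{\ast}H_{1}L_{1}$. Put $G:=C^{\ast}H_{1}C$. By
\eqref{L1}
\begin{gather*}
K(y_{0},t)=t^{\kappa\sigma}G\,t^{\kappa\sigma}+O\big(t^{1-2|\kappa|}\big).
\end{gather*}
The matrix $X:=G-\sigma G\sigma$ anticommutes with $\sigma$, so
$t^{\kappa\sigma}Xt^{\kappa\sigma}=X$ and $Q(y_{0},t)=X+O(t^{1-2|\kappa|})$.
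Proposition~\ref{jump} forces $X=0$. Since $C$ and $C^{\ast}$ are invertible and
commute with $\sigma$, this means $H_{1}=\sigma H_{1}\sigma$.
\end{proof}

\begin{Remark}
The proof applies to any positive matrix measure satisfying \eqref{inv} and
\eqref{zero} for a value of $\kappa$ with $c_{\kappa}>0$. The measures of
Theorem~\ref{exist} have total mass $I$, so they have weak-$\ast$ limit points as
$\kappa\to\pm1/h_{\tau}$, and the two identities pass to the limit. Thus the
conclusions of Theorem~\ref{main} hold for these endpoint measures as well.
\end{Remark}

\section{Integrability on the larger interval}\label{integr}

Definition~\ref{defL} makes sense for every real $\kappa$. At the end of \cite{D17}
it is conjectured that the weight function remains integrable for
$-1/\tau_{1}<\kappa<1/\ell(\tau)$. This is the interval on which $c_{\kappa}>0$, and
Lemma~\ref{JM} leads to a proof.

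\begin{Theorem}
Suppose $-1/\tau_{1}<\kappa<1/\ell(\tau)$. Then $L^{\ast}HL$ is integrable on
$\T^{N}$ for every constant matrix~$H$.
\end{Theorem}

\begin{proof}
Let $\Phi:=\tr(LL^{\ast})$ on $\widetilde{\mathcal{C}}$ and $\Phi:=0$ elsewhere in
$\mathbb{R}^{N}$. A bounded part of $\widetilde{\mathcal{C}}$ covers
$\mathcal{C}_{0}$ and each $\tau(w)$ is unitary, so it suffices to show that $\Phi$
is integrable near each point $\theta^{0}\in\mathbb{R}^{N}$. Divide
$\{1,\ldots,N\}$ into blocks $J$ according to the value of $\exp(\ii\theta_{j}^{0})$,
and let $d:=\sum_{J}(\#J-1)$. We use induction on $d$. If $d=0$ then $\Phi$ is
continuous near $\theta^{0}$.

Suppose $d\geq1$. Write $\theta=\theta^{0}+\xi+r\eta$, where $\xi$ is constant on
each block, $\eta$ is a unit vector with sum zero on each block, and $r\geq0$.
Lebesgue measure is then $r^{d-1}\dd r\,\dd\eta\,\dd\xi$. Restrict to
$|\xi|\leq\delta$ and $r\leq\delta$, with $\delta<1$ so small that coordinates
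$x_{j}$ from different blocks stay distinct. For fixed $\xi$, $\eta$ the segment
$0<r\leq\delta$ either lies in a mirror or meets none. Hence it lies entirely inside
or entirely outside $\widetilde{\mathcal{C}}$. On the segments inside, uniformly in
$\xi$ and $\eta$,
\begin{gather*}
\sum_{i}\eta_{i}(A_{i}+A_{i}^{\ast})
=\kappa\sum_{i<j}(\eta_{i}-\eta_{j})\cot\frac{\theta_{i}-\theta_{j}}{2}\,\tau(i,j)
=\frac{2\kappa}{r}\Omega+O(1),
\end{gather*}
where $\Omega$ is the sum of $\tau(i,j)$ over the pairs $i<j$ lying in a common
block. Counting the occurrences of each transposition and using Lemma~\ref{JM}, we
find
\begin{gather*}
dI+2\kappa\Omega=\sum_{J}\frac{1}{\#J}\sum_{i,j\in J,\ i\neq j}M_{ij}^{J}
\geq dc_{\kappa}I.
\end{gather*}
After decreasing $\delta$ we therefore have
\begin{gather*}
\partial_{r}\big(r^{d}\Phi\big)
=r^{d-1}\tr\big(L\{dI+2\kappa\Omega+O(r)\}L^{\ast}\big)
\geq\frac{c_{\kappa}}{2}\,r^{d-1}\Phi.
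\end{gather*}
Since $\Phi\geq0$, integration in $r$ gives
\begin{gather*}
\frac{c_{\kappa}}{2}\int_{0}^{\delta/2}\Phi\big(\theta^{0}+\xi+r\eta\big)
r^{d-1}\,\dd r\leq\rho^{d}\,\Phi\big(\theta^{0}+\xi+\rho\eta\big),
\qquad\delta/2\leq\rho\leq\delta.
\end{gather*}
This is trivially true on the segments outside $\widetilde{\mathcal{C}}$. Now
integrate in $\rho$, $\eta$ and $\xi$. The integral of $\Phi$ over a neighborhood of
$\theta^{0}$ is bounded by a constant times its integral over the compact set
$\{|\xi|\leq\delta,\ \delta/2\leq r\leq\delta\}$. At every point of that set at least
one block has split and no two have merged, so the latter integral is finite by the
induction hypothesis.
\end{proof}

One inequality, that of Lemma~\ref{JM}, thus accounts both for the absence of mass
on the mirrors and for integrability near them. Two other questions raised at the
end of \cite{D17} are not treated here: whether the continuation of $H$ in $\kappa$
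fails to be positive outside $|\kappa|<1/h_{\tau}$, and the explicit value of the
normalizing constant.

\end{document}
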